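\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1: }}{\ $\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Rat}{\mathbf{Rat}_2}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{A Short Proof of Epstein's Boundedness Theorem for Quadratic Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein proved that the quadratic rational maps with two nonrepelling cycles of
given periods greater than one form a bounded set in moduli space. We deduce
this from the classical Fatou--Shishikura inequality, one residue computation
and an elementary lemma on polynomials, without using rescaling limits.
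\end{abstract}

\tableofcontents

\section{Introduction}

A quadratic rational map has two critical points, and if it has two attracting
cycles then each cycle attracts one of them. Such a map is {\em hyperbolic}, and
its conjugacy class lies in a {\em hyperbolic component} of the moduli space
$\Rat$, throughout which both cycles persist. For polynomials the corresponding
components are bounded, because the connectedness locus is compact. For rational
maps they need not be.

Epstein \cite{E} showed that a quadratic component of this kind is bounded
exactly when both periods exceed one. His main theorem is stronger, in that the
two cycles need only be nonrepelling. The proof follows a divergent sequence of
maps and shows, by estimates at several scales, that rescaled iterates converge
to a map $z+T+1/z$. It then classifies the possible limits of the two cycles and
excludes each configuration, with the help of a refinement of the
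Fatou--Shishikura inequality \cite{E2}. The theory of such {\em rescaling
limits} was developed by DeMarco \cite{D}, Kiwi \cite{K}, and Favre and Gong
\cite{FG}. Nie and Pilgrim \cite{NP} gave a second proof for hyperbolic
components, valid for bicritical maps of every degree. It has the same outline
and also uses the refined inequality, but replaces the estimates by dynamics on
the Berkovich line. Dudko and Luo \cite{DL} have proved boundedness in every
degree for components with the maximal number of attracting cycles and
Sierpinski carpet Julia sets.

Here we prove Epstein's theorem, including the indifferent case, by an argument
in parameter space. No limiting dynamical system is constructed, so there are no
configurations to classify. The only input from global dynamics is that a
quadratic map has at most two nonrepelling cycles.

Section \ref{fixed} recalls this bound and the basic properties of the
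holomorphic index. In Section \ref{normal} we pass to the family
\[
f_{\alpha,\beta}(z)=z\,\frac{\alpha-z}{1-\beta z},
\]
where the task is to bound $\epsilon=1-\alpha\beta$ away from zero on the set
$K$ of maps with two nonrepelling cycles of the given periods. We slice the
closure of $K$ by prescribing the eigenvalue of one cycle. Section \ref{thin}
shows that in each slice $\epsilon$ can approach $0$ from only finitely many
directions. Section \ref{surfaces}, which involves no dynamics, shows that an
algebraic function which approaches $0$ over the bidisc does so from infinitely
many directions on some slice of the closed bidisc. The theorem follows in
Section \ref{precompact} on regarding $\epsilon$ as a function of the two
eigenvalues. Section \ref{unbounded} adds a short proof of the converse for
hyperbolic components.

Several ingredients are borrowed. The normal form is Milnor's \cite{M}, and both
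the parameter $\epsilon$ and the continuity of the index figure in \cite{E}. The
count of directions in Lemma \ref{curves} is Fatou's device for making half of
the indifferent cycles attract \cite[\S 13]{Mb}. The index along the lines of
Lemma \ref{lines} was studied in much greater depth by Buff, \'Ecalle and
Epstein \cite{BEE}. Lemma \ref{newton} is a version of the Newton polygon
argument. The algebraicity of the eigenvalues is also used in \cite{NP}, there
in order to select a degenerating holomorphic family.

\section{Fixed Points}\label{fixed}

The {\em eigenvalue} of a cycle of $g$ of period $n$ is the derivative of $g^n$
at any of its points; period always means least period. The cycle is {\em
nonrepelling} if its eigenvalue lies in the closed unit disc $\overline{\D}$.
The {\em Fatou--Shishikura inequality} \cite{S} states in degree two:
\begin{itemize}
\item[(FS)] A quadratic rational map has at most two nonrepelling cycles.
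\end{itemize}

At an isolated fixed point $\zeta$ of a holomorphic map $g$, the {\em
multiplicity} $\mult_g(\zeta)$ is the order of vanishing of $z-g(z)$, and the
{\em index} $\ind_g(\zeta)$ is the residue of $1/(z-g(z))$. We use the following
standard facts \cite[\S\S 10, 12]{Mb}.
\begin{itemize}
\item[(a)] The sums of the multiplicities and of the indices over a disc with no
fixed point on its boundary vary continuously with $g$.
\item[(b)] A fixed point with eigenvalue $\rho\neq1$ has multiplicity $1$ and
index $1/(1-\rho)$. If $|\rho|\geq1$, this index has real part at most
$\frac12$.
\item[(c)] If the eigenvalue at $\zeta$ is a primitive $q$-th root of unity and
$q$ divides $N$, then $\mult_{g^N}(\zeta)\geq q+1$.
\end{itemize}
Applying (a) and (b) to $g^n$ gives:
\begin{itemize}
\item[(d)] If $g_k\to g$, and cycles of $g_k$ of period $n>1$ converge to a
fixed point of $g$ with eigenvalue $\rho$, then $\rho^n=1$.
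\end{itemize}

\section{Normal Form}\label{normal}

Placing two distinct fixed points of a quadratic rational map at $0$ and
$\infty$, and then scaling, brings the map to the form
\begin{equation}\label{nf}
f_{\alpha,\beta}(z)=z\,\frac{\alpha-z}{1-\beta z}
=\alpha z-\frac{\epsilon z^2}{1-\beta z},
\qquad \epsilon=1-\alpha\beta\neq0 .
\end{equation}
We write $\Lambda=\{(\alpha,\beta)\in\C^2:\alpha\beta\neq1\}$ for the parameter
space. The eigenvalues at $0$ and $\infty$ are $\alpha$ and $\beta$, and
conjugation by $1/z$ interchanges them. If neither equals $1$, there is a third
fixed point $(1-\alpha)/(\beta-1)$, with eigenvalue
\begin{equation}\label{gamma}
\gamma=\frac{2-\alpha-\beta}{\epsilon}.
\end{equation}

Fix periods $n^+,n^->1$, possibly equal, and set $N=n^+n^-$. Let
$K\subset\Lambda$ be the set of parameters for which $f_{\alpha,\beta}$ has
distinct nonrepelling cycles of periods $n^+$ and $n^-$, and let $\overline K$
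be its closure in $\Lambda$. By (FS), all fixed points of a map in $K$ are
repelling. As $|\alpha\beta|\leq1+|\epsilon|$, it follows that
\begin{equation}\label{apriori}
1\leq|\alpha|,|\beta|\leq1+|\epsilon| \qquad\text{on }\overline K .
\end{equation}

\begin{lemma}\label{reduce}
If $|\epsilon|\geq\delta>0$ on $K$, then $\overline K$ is compact.
\end{lemma}

\begin{proof}
By (\ref{gamma}) and (\ref{apriori}), $|\gamma|\leq2+4/\delta$ on $K$. Any of
the three fixed points can be taken as the third, so the same bound holds for
$|\alpha|$ and $|\beta|$. Together with $|\epsilon|\geq\delta$, this confines
$K$ to a compact subset of $\Lambda$.
\end{proof}

For $\rho\in\overline\D$, let $C_\rho\subset\Lambda$ be the set of parameters
for which $f_{\alpha,\beta}^N$ has a fixed point in $\C^*$ with eigenvalue
$\rho$.

\begin{lemma}\label{per}
The Zariski closure $\Gamma_\rho$ of $C_\rho$ in $\C^2$ has dimension at most
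one, and meets $\overline\D\times\overline\D$ in a finite set. In particular, it
meets each line $\alpha=\omega$ with $|\omega|=1$ in a finite set.
\end{lemma}

\begin{proof}
The set $C_\rho$ is constructible by Chevalley's theorem. It misses
$\overline\D\times\overline\D$ by (FS), since there $0$ and $\infty$ are already
nonrepelling. Hence its dimension is at most one, and $\Gamma_\rho-C_\rho$ is
finite. It follows that $\Gamma_\rho$ contains none of the lines in question.
\end{proof}

\section{Thin Slices}\label{thin}

Call a set $E\subset\C$ {\em thin} if $h/|h|$ has only finitely many limit
points as $h\to0$ in $E-\{0\}$. Subsets and finite unions of thin sets are thin.

For $\rho\in\overline\D$, define the {\em slice} $K_\rho\subset\overline K$ as
the set of limits in $\Lambda$ of sequences in $K$ along which the derivative of
$f_{\alpha,\beta}^N$ on one of the two nonrepelling cycles tends to $\rho$. This
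section is devoted to proving:

\begin{proposition}\label{slices}
The set $\epsilon(K_\rho)$ is thin for every $\rho\in\overline\D$.
\end{proposition}

In the limit, the cycle either remains in $\C^*$ or collapses to one of the
fixed points $0,\infty$. There is one lemma for each possibility.

\begin{lemma}\label{curves}
The set $\epsilon(\overline K\cap C_\rho)$ is thin for every
$\rho\in\overline\D$.
\end{lemma}

\begin{proof}
By (\ref{apriori}), a sequence in $\overline K\cap C_\rho$ with $\epsilon\to0$
is bounded, and accumulates only at points $(\omega,\bar\omega)\in\Gamma_\rho$
with $|\omega|=1$. By Lemma \ref{per} there are finitely many such points. It is
therefore enough to treat a single local branch
\[
\alpha=\omega e^{a(t)},\qquad\beta=\bar\omega e^{b(t)},\qquad a(0)=b(0)=0
\]
of $\Gamma_\rho$, where $a$ and $b$ are holomorphic. The same lemma gives
\begin{equation}\label{outside}
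\max\{\Re\,a(t),\Re\,b(t)\}>0\qquad\text{for small }t\neq0 .
\end{equation}
In particular, none of $a$, $b$, $a+b$ vanishes identically.

The directions of $t$ in which the leading term of $a$ has negative real part
form finitely many open arcs of total length $\pi$. The same holds for $b$. By
(\ref{outside}) these two sets of directions are disjoint, so together they
cover all but finitely many points of the circle. On $\overline K$ we have
$\Re\,a\geq0$ and $\Re\,b\geq0$, so the corresponding values of $t$ form a thin
set. As $\epsilon=1-e^{a+b}\sim ct^m$ with $c\neq0$, so do the values of
$\epsilon$.
\end{proof}

\begin{lemma}\label{lines}
If $\omega^N=1$, then $\epsilon(\overline K\cap\{\alpha=\omega\})$ and
$\epsilon(\overline K\cap\{\beta=\omega\})$ are thin.
\end{lemma}

\begin{proof}
By symmetry we need only consider the first set. Let $q$ be the order of
$\omega$, and let $f=f_{\omega,\beta}$, so that $\beta=\bar\omega(1-\epsilon)$.
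By (\ref{nf}),
\[
f(z)=\omega z\Bigl(1-\epsilon\,\frac{\bar\omega z}{1-\bar\omega z}
+O(\epsilon^2)\Bigr)
\]
locally uniformly on $\D$ as $\epsilon\to0$. Composing $N$ times, we find that
\[
z-f^N(z)=\epsilon z\sum_{j=0}^{N-1}\frac{\omega^jz}{1-\omega^jz}+O(\epsilon^2)
=N\epsilon\,\frac{z^{q+1}}{1-z^q}+O(\epsilon^2)
\]
uniformly for $|z|\leq\frac12$. When $\epsilon$ is small, Rouch\'e's theorem
gives $q+1$ fixed points of $f^N$ in this disc, counted with multiplicity, and
by (c) all of them are at $0$. Integrating over $|z|=\frac12$ we obtain
\[
\ind_{f^N}(0)=-\frac1{N\epsilon}+O(1).
\]
Thus, if $A$ is large, every $\beta$ in the open set
$U=\{\beta:\Re(1/\epsilon)<-A\}$ satisfies
\begin{equation}\label{index}
|\beta|>1,\qquad\mult_{f^N}(0)=q+1,\qquad\Re\,\ind_{f^N}(0)>\frac{q+1}2 .
\end{equation}
We draw three successive conclusions for $\beta\in U$.

First, {\em $f$ has no attracting cycle.} Take $\alpha\neq\omega$ on the unit
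circle and close to $\omega$. By (a), $f_{\alpha,\beta}^N$ has $q+1$ fixed
points near $0$, and the real part of their index sum exceeds $(q+1)/2$. By (b),
those other than $0$ cannot all be repelling. So $f_{\alpha,\beta}$ has two
nonrepelling cycles near $0$, counting $0$ itself. An attracting cycle of $f$
would persist and give a third, contrary to (FS).

Second, {\em every fixed point of $f^N$ in $\C^*$ is repelling.} Otherwise,
follow a nonrepelling one along a local branch $(\beta(t),z(t))$ of the curve
$f_{\omega,\beta}^N(z)=z$. The function $\beta(t)$ is nonconstant because fixed
points are isolated, so the eigenvalue at $z(t)$ is nonconstant by Lemma
\ref{per}. By the open mapping theorem, $z(t)$ is attracting for some $t$ with
$\beta(t)\in U$. This has just been excluded.

Third, $(\omega,\beta)\notin\overline K$. Otherwise, take a sequence in $K$
converging to this parameter. Its two nonrepelling cycles accumulate only at
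nonrepelling fixed points of $f^N$. Since $|\beta|>1$, the only such point is
$0$. By (d) both periods are multiples of $q$. Hence at least $2q+1$ fixed
points of the $N$-th iterates converge to $0$, contradicting (a) and
(\ref{index}).

Finally, $|\beta|\geq1$ is equivalent to $\Re(1/\epsilon)\leq\frac12$. We
conclude that $-A\leq\Re(1/\epsilon)\leq\frac12$ on
$\overline K\cap\{\alpha=\omega\}$, so $\epsilon$ can tend to $0$ there only in
the directions $\pm i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slices}]
Let $(\alpha,\beta)\in K_\rho$, and let $z\in\widehat\C$ be an accumulation
point of the cycles in the definition of $K_\rho$. If $z\in\C^*$, then
$(\alpha,\beta)\in C_\rho$. If $z$ is $0$ or $\infty$, then $\alpha^N=1$ or
$\beta^N=1$ by (d). Lemmas \ref{curves} and \ref{lines} therefore cover
$\epsilon(K_\rho)$ by finitely many thin sets.
\end{proof}

\section{Algebraic Surfaces}\label{surfaces}

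The opposing statement holds for algebraic surfaces in general.

\begin{proposition}\label{thick}
Let $\Sigma\subset\C^3$ be an irreducible algebraic surface on which none of the
coordinates $u,v,h$ is constant, and let
$\Omega=\Sigma\cap(\D\times\D\times\C)$. If $\overline\Omega$ meets the plane
$h=0$, then there is a plane $\Pi$, of the form $u=\rho$ or $v=\rho$ with
$\rho\in\overline\D$, such that $h(\overline\Omega\cap\Pi)$ is not thin.
\end{proposition}

By a {\em sector} we mean a set
$S=\{re^{i\theta}:0\leq r<r_0,\ \theta_1<\theta<\theta_2\}$ with $r_0>0$ and
$\theta_1<\theta_2$. Note that $0\in S$, and that $sS\subset S$ for
$0<s\leq1$.

\begin{lemma}\label{newton}
Let $S$ be a sector, and let $P_k(w,h)\to P(w,h)$ be polynomials of bounded
degree with $P_k(0,0)=0$ and $P(\cdot,0)\not\equiv0$. Then the set
\[
E=\{h\in\C:\ P_k(\cdot,h)\text{ has a zero in $S$ for infinitely many }k\}
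\]
is not thin.
\end{lemma}

\begin{proof}
Write $P=w^jQ$, where $w$ does not divide $Q$. We use induction on $j$. Passing
to a subsequence is harmless, since it can only shrink $E$.

Suppose first that $Q(0,0)=0$, as must be the case when $j=0$. Neither $w$ nor
$h$ divides $Q$, so the curve $Q=0$ has a branch at the origin with
$w(t)\sim at^l$ and $h(t)\sim bt^m$, where $a,b\neq0$ and $l,m\geq1$. For every
$\theta$ in some open interval and all small $t\neq0$ of argument $\theta$, the
point $w(t)$ is interior to $S$ and is a zero of $P(\cdot,h(t))\not\equiv0$.
Hurwitz's theorem gives $h(t)\in E$. Thus $E$ approaches $0$ in all the
directions $\arg b+m\theta$.

Suppose now that $Q(0,0)\neq0$. Write $P_k=\sum_ia_{k,i}(h)w^i$, and set
\[
s_k=\max_{i<j}\|a_{k,i}\|^{1/(j-i)},
\]
where the norm is the largest modulus of a coefficient. Then $s_k\to0$. If
$s_k=0$ infinitely often, then $w$ divides those $P_k$ and $E=\C$. Otherwise,
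along a subsequence,
\[
\tilde P_k(w,h)=s_k^{-j}P_k(s_kw,h)\ \longrightarrow\
\tilde P(w,h)=Q(0,h)\,w^j+\sum_{i<j}\tilde a_i(h)\,w^i
\]
with $\|\tilde a_i\|=1$ for some $i<j$. So $\tilde P(\cdot,0)\not\equiv0$ and
$w^j$ does not divide $\tilde P$. By induction, the set $\tilde E$ associated
with the $\tilde P_k$ is not thin. As $s_kS\subset S$ for large $k$, we have
$\tilde E\subset E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thick}]
Let $R(u,v,h)$ be an irreducible polynomial defining $\Sigma$, and let
$(u_0,v_0,0)\in\overline\Omega$.

We may assume that $R(\cdot,v_0,0)\not\equiv0$. Indeed, suppose not. Since
$\Sigma$ contains neither of the planes $h=0$ and $v=v_0$, there is $u_1\in\D$
with $R(u_1,\cdot,0)\not\equiv0$ and $R(u_1,v_0,\cdot)\not\equiv0$. As
$R(u_1,v_0,0)=0$, Hurwitz's theorem gives a zero of $R(u_1,v,\cdot)$ tending to
$0$ as $v\to v_0$ in $\D$. Thus $(u_1,v_0,0)\in\overline\Omega$, and it suffices
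to replace $u_0$ by $u_1$ and interchange $u$ and $v$.

Choose $(u_k,v_k,h_k)\in\Omega$ tending to $(u_0,v_0,0)$. There is a sector $S$
with $u_k+S\subset\D$ for all large $k$: any small sector will do if $|u_0|<1$,
and a small narrow one about the direction $-u_0$ if $|u_0|=1$. Lemma
\ref{newton} applies to
\[
P_k(w,h)=R(u_k+w,\,v_k,\,h_k+h)
\]
and yields a set $E$ which is not thin. If $h\in E$, then for infinitely many
$k$ the set $\Omega$ contains a point $(u_k',v_k,h_k+h)$, so $\overline\Omega$
contains a point $(u',v_0,h)$. We take $\Pi$ to be the plane $v=v_0$.
\end{proof}

\section{Precompactness}\label{precompact}

We can now prove Epstein's result \cite[Theorem 1]{E}.

\begin{theorem}\label{main}
For any $n^+,n^->1$, the conjugacy classes of quadratic rational maps with
distinct nonrepelling cycles of periods $n^+$ and $n^-$ form a set with compact
closure in $\Rat$.
\end{theorem}

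\begin{proof}
By (FS) such a map has three distinct repelling fixed points, so it is conjugate
to a map in $K$. By Lemma \ref{reduce}, it is enough to bound $\epsilon$ away
from $0$ on $K$.

Let $X$ be the quasiprojective variety of all
$(\alpha,\beta,z^+,z^-)\in\Lambda\times\C^*\times\C^*$ such that $z^+$ and $z^-$
lie in distinct cycles of $f=f_{\alpha,\beta}$, of periods $n^+$ and $n^-$. It
is locally defined by two equations and has finite fibers over $\Lambda$, so it
has pure dimension two. Consider the regular functions
\[
u=(f^N)'(z^+),\qquad v=(f^N)'(z^-).
\]
The part of $X$ where $|u|,|v|\leq1$ projects onto $K$. Suppose that it contains
points $x_k$ with $\epsilon(x_k)\to0$. We may assume that they lie in a single
irreducible component $Y$ of $X$.

The fiber of $(u,v)$ through $x_k$ is finite. Otherwise it would contain an
irreducible algebraic curve, on which $1/\alpha$ and $1/\beta$ would be bounded
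by (\ref{apriori}) and therefore constant, whereas $X$ has finite fibers over
$\Lambda$. Now a holomorphic map from an analytic set of pure dimension two to
$\C^2$ is open at every point which is isolated in its fiber \cite{GR}. After
moving the $x_k$ slightly in $Y$, we may therefore assume that
$|u(x_k)|,|v(x_k)|<1$.

Let $\Sigma\subset\C^3$ be the Zariski closure of the image of $Y$ under
$\Phi=(u,v,\epsilon)$. By the openness just noted, $\Sigma$ is an irreducible
surface on which the first two coordinates are nonconstant. So is the third,
because $0\neq\epsilon(x_k)\to0$. The points $\Phi(x_k)$ show that Proposition
\ref{thick} applies; let $\Omega$, $\Pi$ and $\rho$ be as in its statement.

The constructible set $\Phi(Y)$ is dense in $\Sigma$ in the usual topology.
Hence each point of $\overline\Omega\cap\Pi$ is a limit of points $\Phi(y_k)$,
where $y_k\in Y$ and $|u(y_k)|,|v(y_k)|<1$. The parameters of the $y_k$ lie in
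$K$, and are bounded by (\ref{apriori}). If the given point has $h\neq0$, a
subsequence of these parameters converges to a point of $K_\rho$ at which
$\epsilon=h$. Consequently
\[
h(\overline\Omega\cap\Pi)\subset\epsilon(K_\rho)\cup\{0\}.
\]
The right side is thin by Proposition \ref{slices} and the left side is not, a
contradiction.
\end{proof}

\section{Unbounded Components}\label{unbounded}

It remains to recover the characterization of the bounded components. The
unboundedness assertion below predates \cite{E}, where it is drawn from a
modulus estimate of Petersen \cite{P}. We derive it instead from three standard
results, none of which was needed for Theorem \ref{main}.
\begin{itemize}
\item The first two elementary symmetric functions of the three fixed point
eigenvalues identify $\Rat$ with $\C^2$ \cite{M}.
\item On a hyperbolic component with two attracting cycles of different periods,
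the two eigenvalues define a biholomorphism onto $\D\times\D$; see \cite{R} and
\cite[Theorem 5.2]{BB}.
\item (Denjoy--Wolff) If a holomorphic map $\psi:\D\to\D$ has no fixed point,
then there is $\omega\in\partial\D$ with $\psi(r\omega)\to\omega$ as
$r\nearrow1$ \cite[Chapter 5]{Sh}.
\end{itemize}

\begin{corollary}
A hyperbolic component ${\cal H}\subset\Rat$ with two distinct attracting cycles
is bounded if and only if both cycles have period greater than one.
\end{corollary}

\begin{proof}
The periods are constant on ${\cal H}$, so sufficiency follows from Theorem
\ref{main}. If both periods are $1$, then ${\cal H}$ contains
$[f_{\alpha,\beta}]$ for all $\alpha,\beta\in\D$. Taking $\alpha=\beta=-r$ gives
$\gamma=2/(1-r)\to\infty$ as $r\nearrow1$.

Suppose that the periods are $1$ and $n>1$, and that ${\cal H}$ is bounded.
Consider the classes in ${\cal H}$ whose attracting $n$-cycle contains a
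critical point, and place this point, its image and the attracting fixed point
at $0$, $1$ and $\infty$. We obtain a holomorphic family $g_\alpha$,
parametrized by the eigenvalue $\alpha\in\D$ of the attracting fixed point. The
other two fixed points are repelling, and their eigenvalues $\beta,\gamma$ are
holomorphic functions of $\alpha$.

Since $\alpha\beta\neq1$, the map $1/\beta:\D\to\D$ has no fixed point. Hence
$\beta(r\omega)\to\bar\omega$ for some $\omega\in\partial\D$. As $\gamma$ is
bounded, (\ref{gamma}) forces $2-\omega-\bar\omega=0$, that is, $\omega=1$. Thus
$\beta(r)\to1$, and likewise $\gamma(r)\to1$. It follows that $[g_r]$ converges
to the class of $z+1/z$, whose three fixed point eigenvalues equal $1$. That map
must then have a periodic critical point. But the orbits of its critical points
$\pm1$ tend monotonically to $\pm\infty$ along the real axis.
\end{proof}

\end{document}
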